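\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\newcommand{\tP}{\widetilde{\Pi}}
\newcommand{\tI}{\widetilde{I}}

\begin{document}
\title[Non-cancellative Calabi-Yau dimer algebras]{Non-cancellative Calabi-Yau\\ dimer algebras with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be the dimer algebra of a finite dimer model with boundary. If the model is strongly consistent, then $A$ is known to be bimodule internally $3$-Calabi-Yau. We show that the converse is false, on the disc and on every surface with boundary that carries a strongly consistent model. We then classify the Calabi-Yau dimer algebras of plabic fences. If $\ell$ is the larger Garside length of the two positive braids that define a fence, then $A$ is cancellative exactly when $\ell \leq 1$, and Calabi-Yau exactly when $\ell \leq 2$. For $\ell \geq 2$, the lowest cohomology of the relative Ginzburg algebra lies in degree $2-\ell$.
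\end{abstract}

\maketitle

\section{Introduction}

This article concerns the relation between two basic properties of a dimer algebra: cancellation of paths, and Calabi-Yau symmetry. On a closed surface of positive genus the first implies the second, by a theorem of Davison \cite{D} (see also \cite{MR,Br}). Bocklandt asked whether the converse holds. He sketched an infinite counterexample, and left open whether a finite dimer model can be Calabi-Yau without being cancellative \cite[Section 5]{Bo}.

Dimer models with boundary arise from plabic graphs and the cluster structure of Grassmannians \cite{BKM}. Here the appropriate symmetry is Pressland's bimodule internal $3$-Calabi-Yau property \cite{P1}. It holds for connected Postnikov diagrams in the disc \cite{P2}, and for strongly consistent (that is, cancellative and nondegenerate) models on general surfaces \cite{BS}. Both results assume cancellation, and so the same problem arises: \textit{Must a finite Calabi-Yau dimer algebra with boundary be cancellative? If not, how far from cancellative can it be?}

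We answer the first question in the negative, and the second completely for \textit{plabic fences} \cite{FPST}. These are the plabic graphs of double Bott-Samelson cells \cite{SW}, and each is described by two positive braids $\beta^+$, $\beta^-$. The \textit{Garside length} $\ell(\beta)$ of a positive braid $\beta$ is the least number of permutation braids with product $\beta$. We prove the following.

\begin{Theorem} {\rm (\ref{amplitude}, \ref{CY}, \ref{cancel}, \ref{surfaces}.)}
Let $A$ and $\Gamma$ be the dimer algebra and relative Ginzburg algebra of a plabic fence, and set $\ell := \max\{\ell(\beta^+), \ell(\beta^-)\}$.
\begin{enumerate}
\item The lowest degree in which $\Gamma$ has cohomology is $\min\{0, 2-\ell\}$.
\item $A$ is bimodule internally $3$-Calabi-Yau if and only if $\ell \leq 2$.
\item $A$ is cancellative if and only if $\ell \leq 1$.
\end{enumerate}
Moreover, every surface with boundary that carries a finite strongly consistent dimer model also carries a finite model whose dimer algebra is bimodule internally $3$-Calabi-Yau and not cancellative.
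\end{Theorem}

The case $\ell \leq 1$ is that of reduced fences, where the Calabi-Yau property is due to Pressland \cite{P2}. For $\ell = 2$ we obtain Frobenius categorifications whose boundary algebras are Gorenstein but not semiprime (Corollary \ref{frobenius}). We make no claim about closed surfaces, the setting in which Bocklandt posed his question, and our classification does not cover plabic graphs other than fences.

The proof has two ingredients. The first is contraction of arrows, a method developed for dimer algebras on a torus by Beil \cite{B1}, who also compared the kernel of a contraction with the central nilradical \cite{B2}. We lift a contraction to the Ginzburg algebra and show that it is modelled on the multiplication map of a derived tensor product of ideals in a preprojective algebra (Theorem \ref{formula}). Such ideals were used for reduced words in \cite{IR,BIRS}, and derived categorifications for non-reduced words are constructed by Casals and Christ in \cite{CC}. The second ingredient is the theorem of Brav and Thomas that spherical twists detect Garside length \cite{BT}.

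\section{Preliminaries}

We work over an arbitrary field $k$. Paths are composed from left to right, so $e_u A e_v$ is spanned by the paths from $u$ to $v$. Differentials have degree $+1$.

\begin{Definition} \
\begin{itemize}
\item A \textit{dimer quiver with boundary} is a finite quiver $Q$ without loops, embedded in a compact connected oriented surface $\Sigma$ with $\emptyset \neq \partial \Sigma \subseteq Q$, such that each component of $\Sigma \setminus Q$ is a disc bounded by an oriented cycle of length at least $2$. These \textit{unit cycles} are \textit{black} if counterclockwise and \textit{white} if clockwise. Vertices and arrows on $\partial\Sigma$ are \textit{frozen}. We write $\varepsilon$ for the sum of the frozen vertex idempotents.
\item Let $W$ be the sum of the black unit cycles minus the sum of the white ones. The \textit{dimer algebra} is $A := kQ/\langle \partial_a W \mid a \text{ unfrozen} \rangle$. Its relations are differences of paths, so the classes of paths form a basis. $A$ is \textit{cancellative} if $p = q$ whenever $p,q,r$ are paths with $rp = rq \neq 0$ or $pr = qr \neq 0$.
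\item $Q$ is \textit{graded} if its arrows have positive weights for which all unit cycles have the same weight.
\item The \textit{relative Ginzburg algebra} $\Gamma$ \cite{W} is the dg path algebra obtained from $kQ$ by adjoining a reversed arrow $a^*$ of degree $-1$ for each unfrozen arrow $a$, and a loop $t_v$ of degree $-2$ at each unfrozen vertex $v$, with
\[ da^* = \partial_a W, \qquad dt_v = R_v := e_v \Big( \sum_{a \text{ unfrozen}} [a,a^*] \Big) e_v. \]
Thus $H^0(\Gamma) = A$. We use the notation $R_v$ at frozen vertices as well.
\item $A$ is \textit{bimodule internally $3$-Calabi-Yau} \cite[Definition 2.4]{P1} if it is a perfect bimodule of projective dimension at most $3$, and there is a morphism $A \to \RHom_{A^e}(A,A^e)[3]$ whose cone $C$ satisfies $\RHom(C,M) = 0$ for every complex $M$ of left or right $A$-modules whose total cohomology is finite dimensional and annihilated by $\varepsilon$.
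\end{itemize}
\end{Definition}

Let $V$ be the span of the generators of $\Gamma$. The cone of $\Gamma \otimes V \otimes \Gamma \to \Gamma \otimes \Gamma$ (tensor products over $k^{Q_0}$) is a cofibrant resolution of the bimodule $\Gamma$. Base change to $A$ gives a complex $\mathbf{P}(A) \simeq A \Lt_\Gamma A$ of length three, which is the complex introduced by Pressland; see \cite[Remark 7.11]{W}.

\begin{Lemma} \label{criteria} \
\begin{enumerate}
\item If $\Gamma$ has cohomology only in degree $0$, then $A$ is bimodule internally $3$-Calabi-Yau.
\item If $A$ is bimodule internally $3$-Calabi-Yau and $v$ is unfrozen, then the vertex simple $S_v$ is not a submodule of $A$, on either side.
\item If $Q$ is graded and $\mathbf{P}(A)$ resolves $A$, then $\Gamma$ has cohomology only in degree $0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) In this case $\mathbf{P}(A)$ resolves $A$, which implies the conclusion by \cite[Theorem 5.6]{P1}.

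(2) We have $\Hom_A(S_v,A)^* \cong \operatorname{Ext}^3_A(A,S_v) = 0$ by \cite[Corollary 2.9]{P1}, and the hypothesis is left-right symmetric.

(3) Set $S := k^{Q_0}$. By hypothesis $S \to S \Lt_\Gamma A$ is a quasi-isomorphism, so $S \Lt_\Gamma \tau_{<0}\Gamma = 0$. If $m \geq 1$ were minimal with $H^{-m}(\Gamma) \neq 0$, then this complex would have cohomology $S \otimes_A H^{-m}(\Gamma)$ in degree $-m$. That space is nonzero by the graded Nakayama lemma.
\end{proof}

\begin{Lemma} \label{pairs}
Suppose a dg algebra $\Lambda'$ is freely generated over $\Lambda$ by arrows $z_j$ and their differentials $dz_j$. Then the inclusion $\Lambda \to \Lambda'$, and the retraction that kills each $z_j$ and $dz_j$, are quasi-isomorphisms.
\end{Lemma}

\begin{proof}
As a complex, $\Lambda' = \bigoplus_{s \geq 0} \Lambda \otimes (U \otimes \Lambda)^{\otimes s}$, where the span $U$ of the $z_j$ and $dz_j$ is acyclic.
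\end{proof}

\begin{Notation}
Fix $n \geq 2$. Consider the quiver with vertices $0, \ldots, n$ and arrows $x_w: w-1 \to w$ and $y_w: w \to w-1$ for $1 \leq w \leq n$. For $1 \leq i \leq n-1$, set
\[ \rho_i := x_{i+1}y_{i+1} - y_i x_i. \]
Let $\Pi$ be the path algebra modulo the $\rho_i$. Let $\tP$ be the dg path algebra with additional loops $r_i$ of degree $-1$, where $dr_i = \rho_i$. Let $S_i$ be the vertex simple at $i$, and let
\[ I_i \subset \Pi, \qquad \tI_i \subset \tP \]
be its annihilators. Thus $\tI_i$ is spanned by all paths except $e_i$. As a right $\tP$-module it is semifree on the generators $e_j$ $(j \neq i)$, $x_{i+1}$, $y_i$, $r_i$.
\end{Notation}

\begin{Lemma} \label{Pi}
The map $\tP \to \Pi$ is a quasi-isomorphism. Two paths are equal in $\Pi$ if and only if they have the same endpoints and length. For $1 \leq i \leq n-1$, the right module $S_i$ has the resolution
\begin{equation} \label{res}
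0 \to e_i\Pi \xrightarrow{(y_{i+1},\,-x_i)} e_{i+1}\Pi \oplus e_{i-1}\Pi \xrightarrow{(x_{i+1},\,y_i)} e_i \Pi \to S_i \to 0,
\end{equation}
and the left module $S_i$ is resolved by the dual complex.
\end{Lemma}

\begin{proof}
Order the words of each length lexicographically, so that $x_{i+1}y_{i+1}$ is the leading word of $\rho_i$. Leading words cannot overlap. The associated graded complex of $\tP$ is therefore a direct sum, over words in $x$ and $y$, of tensor products of acyclic two-term complexes, with one factor for each occurrence of a leading word. Hence $\tP \simeq \Pi$, and the words with no such occurrence form a basis of $\Pi$. There is exactly one of these from $i$ to $j$ of each length $|i-j| + 2s$, $s \geq 0$. The resolution (\ref{res}) is obtained from the generators $x_{i+1}, y_i, r_i$ of $e_i\tI_i$, and the left resolution is obtained in the same way.
\end{proof}

In particular, each $e_i \Pi e_j$ is free of rank one over $k[\sigma]$, where $\sigma$ is the central element given by one cycle of length two at each vertex. Hence $\Pi$ is cancellative and has no nonzero finite dimensional submodule.

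Let $s_1, \ldots, s_{n-1}$ be the generators of the positive braid monoid, and let $\Delta$ be the half twist. A \textit{permutation braid} is a divisor of $\Delta$. We recall that $\ell(\beta)$ is the number of factors in the Garside normal form of $\beta$, and also the least $m$ for which $\beta$ divides $\Delta^m$ \cite{EM}. Garside length is unchanged by reversing a word, and does not increase on passing to a consecutive subword. Appending a letter raises it by at most one.

\section{Calabi-Yau models from attaching bridges}

Let $Q$ be a dimer quiver with boundary. We now determine how $\Gamma$ changes under two ways of enlarging $Q$ along its boundary. This already produces non-cancellative Calabi-Yau algebras.

\textit{Bigons.} Let $c$ be a frozen arrow, contained in the unit cycle $c\bar{c}$. Glue along $c$ a unit cycle $cc'$ of the opposite colour. The new Ginzburg algebra is obtained from $\Gamma$ by adjoining $c'$ and $c^*$, with $dc^* = \pm(\bar{c} - c')$. By Lemma \ref{pairs}, the retraction $\psi$ given by $c' \mapsto \bar{c}$ and $c^* \mapsto 0$ is a quasi-isomorphism. Bigons thus allow us to reverse frozen arrows without changing $A$ or $H^*(\Gamma)$.

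\textit{Bridges.} Let $v$ be a frozen vertex whose two frozen arrows $b_\pm: v_\pm \to v$ both end at $v$. They lie in a white unit cycle $b_+c_+$ and a black unit cycle $b_-c_-$. Adjoin a vertex $v'$ and arrows
\[ h: v \to v', \qquad a_\pm: v' \to v_\pm, \]
and glue in the black triangle $ha_+b_+$ and the white triangle $ha_-b_-$. Set $r := -R_v \in \Gamma$. The identity $\sum_a [a, \partial_a W] = 0$ gives
\begin{equation} \label{dr}
dr = c_+b_+ - c_-b_-.
\end{equation}
The new Ginzburg algebra is obtained by adjoining $v'$, $h$, $a_\pm$, $h^*$, $b_\pm^*$, $t_v$, with
\begin{equation} \label{bridge}
\begin{aligned}
dh^* &= a_+b_+ - a_-b_-, & db_+^* &= ha_+ - c_+,\\
dt_v &= hh^* - r - b_+^*b_+ - b_-^*b_-, \qquad & db_-^* &= c_- - ha_-.
\end{aligned}
\end{equation}

We will need this construction for any nonpositively graded dg path algebra $\Lambda$ with elements $b_\pm, c_\pm, r$ satisfying (\ref{dr}). Denote the result by $\Lambda'$ and the unit of $\Lambda$ by $e$, so that $1 = e + e_{v'}$. Viewing the algebras as dg categories on their vertices, define the \textit{contraction} $\psi: \Lambda' \to \Lambda$ to be the identity on $\Lambda$ and
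\[ v' \mapsto v, \quad h \mapsto e_v, \quad a_\pm \mapsto c_\pm, \quad h^* \mapsto r, \quad b_\pm^* \mapsto 0, \quad t_v \mapsto 0. \]
It is a dg functor by (\ref{dr}) and (\ref{bridge}).

\begin{Lemma} \label{one bridge} \
\begin{enumerate}
\item The maps $\Lambda \hookrightarrow e\Lambda'e$ and $\psi: e\Lambda'e \to \Lambda$ are quasi-isomorphisms.
\item $\Lambda' e_{v'} = ke_{v'} \oplus \Lambda' e_v h$ as complexes.
\item $e_{v'}\Lambda' e \simeq \operatorname{cone}\big( e_v\Lambda \xrightarrow{(b_+,\,-b_-)} e_{v_+}\Lambda \oplus e_{v_-}\Lambda \big)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The only generator ending at $v'$ is $h$, which gives (2). The generators starting at $v'$ are $a_\pm$ and $h^*$. Thus $e\Lambda'e$ is freely generated over $\Lambda$ by $b_\pm^*$, $t_v$, $ha_\pm$, $hh^*$. By (\ref{bridge}) we may replace $ha_\pm$ and $hh^*$ with $db_\pm^*$ and $dt_v$, so (1) follows from Lemma \ref{pairs}. Finally,
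\begin{equation} \label{free}
e_{v'}\Lambda'e = a_+\Lambda'e \oplus a_-\Lambda'e \oplus h^*\Lambda'e.
\end{equation}
By the formula for $dh^*$, this is the cone of $(b_+,-b_-)$ over $e\Lambda'e$. Therefore (3) follows from (1).
\end{proof}

\begin{Theorem} \label{surfaces}
Suppose $Q$ is graded, $A$ is cancellative, and $\Gamma$ has cohomology only in degree $0$. Then attaching bigons and at most two bridges yields a dimer quiver on the same surface whose dimer algebra is bimodule internally $3$-Calabi-Yau and not cancellative. This applies to every finite strongly consistent dimer model with boundary.
\end{Theorem}

\begin{proof}
Choose a frozen vertex $v$, and use bigons to make both frozen arrows end at $v$. Attach a bridge, and denote the resulting algebras by $\Gamma'$ and $A'$. Since $A$ is cancellative and has a basis of paths, multiplication by $b_+$ is injective on $e_vA$. Thus $\Gamma'$ has cohomology only in degree $0$, by Lemma \ref{one bridge}. If $A'$ is not cancellative, we are done by Lemma \ref{criteria}.1.

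Otherwise, attach bigons along $a_\pm$. The new frozen arrows $b'_\pm$ end at $v'$ and equal $b_\pm h$ in $A'$. Attach a second bridge at $v'$, with arrows $h'$ and $a'_\pm$. By the same argument, the resulting algebra $A''$ is bimodule internally $3$-Calabi-Yau. Consider the paths $p := a'_+b_+$ and $q := a'_-b_-$. In $A''$ we have
\[ h'p = a_+b_+ = a_-b_- = h'q. \]
Suppose $p = q$. By Lemma \ref{one bridge}.3 there is then some $z \in e_{v'}A'e_v$ with $b_+ = b'_+z = b_+hz$. Applying $\psi$ gives $b_+ = b_+\psi(z)$ in $A$. But $\psi(z)$ is a combination of paths that begin with $c_+$ or $c_-$, which contradicts the grading. Hence $A''$ is not cancellative.

A strongly consistent model is cancellative. It is graded, by the sum of its perfect matchings, and $\mathbf{P}(A)$ resolves $A$ by \cite[Section 7]{BS}. The last assertion therefore follows from Lemma \ref{criteria}.3.
\end{proof}

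\section{The Ginzburg algebra of a plabic fence}

We now iterate Lemma \ref{one bridge} to compute the whole Ginzburg algebra of a fence.

\begin{Definition}
Draw horizontal \textit{wires} $1, \ldots, n$, numbered from the bottom. They divide the disc into \textit{rows} $0, \ldots, n$.
\begin{itemize}
\item A \textit{plabic fence} consists of a nonempty sequence of alternately black and white nodes on each wire, together with vertical edges, called \textit{bridges}, joining nodes of opposite colours on adjacent wires. Each node lies on at most one bridge. We require that each row $1, \ldots, n-1$ contain a bridge, and that the first node of each wire lie on none. The last condition can always be arranged by attaching bigons.
\item The dimer quiver $Q$ is the dual graph, oriented counterclockwise around black nodes and clockwise around white nodes. Its vertices are the \textit{chambers} into which the bridges divide the rows.
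\item A bridge is \textit{positive} if its lower end is white, that is, if its dual arrow points to the right. Otherwise it is \textit{negative}. The word $\beta^+$ (resp.\ $\beta^-$) has a letter $s_i$ for each positive (resp.\ negative) bridge in row $i$, read from left to right.
\end{itemize}
\end{Definition}

Every pair of positive words that together involve all the generators arises from a fence.

We build the fence from left to right in stages $m = 0, \ldots, N$. Stage $0$ consists of the first node of each wire. Each later step adds either one bivalent node, or one bridge with its two nodes. Let $Q_m$ be the dual quiver at stage $m$, with its potential, where the arrows at the two ends of each wire are frozen. We identify $Q_0$ with the quiver of $\Pi$.

For each wire $w$, let $c$ be the rightmost arrow of $Q_m$ that crosses it, and let $c\bar{c}$ be the unit cycle containing $c$. If the last node on the wire is black, then $c$ points up, and we set $\phi_m(x_w) := c$ and $\phi_m(y_w) := \bar{c}$. If it is white, then $c$ points down, and we set $\phi_m(y_w) := c$ and $\phi_m(x_w) := \bar{c}$.

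It is convenient to modify the Ginzburg algebra along the left boundary. Let $\Gamma_m$ be the dg path algebra generated by
\begin{itemize}
\item the arrows of $Q_m$, and $a^*$ for each unfrozen arrow $a$, with $da^* = \partial_aW$;
\item the loops $r_i$ of $\tP$, at the leftmost chambers, with $dr_i = \rho_i$;
\item a loop $t_u$ at each chamber $u$ that is not rightmost in its row, with $dt_u = \widetilde{R}_u$.
\end{itemize}
Here, for $u$ in row $1 \leq i \leq n-1$, we set $\widetilde{R}_u := R_u - r_i$ if $u$ is leftmost, and $\widetilde{R}_u := R_u$ otherwise.

In the identity $\sum_a [a,\partial_aW] = 0$, the frozen arrows on the right contribute $\phi_m(\sum_w [x_w,y_w])$, and those on the left contribute $-\sum_w [x_w,y_w]$. Hence $d\widetilde{R}_u$ equals $-\phi_m(\rho_i)$ if $u$ is rightmost, and is zero otherwise. So $d^2 = 0$, and we obtain a dg homomorphism
\[ \phi_m: \tP \to f_m\Gamma_m f_m, \qquad \phi_m(r_i) := -\widetilde{R}_u \quad (u \text{ rightmost in row } i), \]
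where $f_m$ is the sum of the idempotents at the rightmost chambers of $Q_m$.

We have $\Gamma_0 = \tP$ and $\phi_0 = \operatorname{id}$. Since every row $1, \ldots, n-1$ has a bridge, $\Gamma_N$ is obtained from $\Gamma$ by adjoining the loops $t_u$ at the leftmost chambers of these rows, together with their differentials $R_u - r_i$. Thus $\Gamma \to \Gamma_N$ is a quasi-isomorphism, by Lemma \ref{pairs}.

Consider a single step. Write $\Lambda, \phi, f$ for $\Gamma_m, \phi_m, f_m$, write $\Lambda', \phi', f'$ for the next stage, and let $e$ be the unit of $\Lambda$.

A bivalent node attaches a bigon, and its retraction satisfies $\psi\phi' = \phi$.

A positive bridge in row $i$ is the construction (\ref{bridge}) with
\[ b_- = \phi(x_i), \quad c_- = \phi(y_i), \quad b_+ = \phi(y_{i+1}), \quad c_+ = \phi(x_{i+1}), \quad r = \phi(r_i). \]
The map $\phi'$ differs from $\phi$ on the generators only by
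\begin{equation} \label{phi}
\begin{gathered}
x_i \mapsto b_-h, \qquad y_i \mapsto a_-, \qquad x_{i+1} \mapsto a_+, \qquad y_{i+1} \mapsto b_+h,\\
r_i \mapsto h^*h, \qquad r_{i \pm 1} \mapsto \phi(r_{i \pm 1}) - b_\pm b_\pm^*,
\end{gathered}
\end{equation}
where $r_0$ and $r_n$ are omitted. Again $\psi\phi' = \phi$.

Exchanging the two colours reverses all arrows and interchanges positive and negative bridges. It replaces $\Gamma_m$ by its opposite (with $a^* \mapsto -a^*$), compatibly with $\phi_m$ and the anti-automorphism $x_w \leftrightarrow y_w$ of $\tP$. Statements about negative bridges thus follow from those about positive bridges by \textit{symmetry}.

\begin{Proposition} \label{step}
Suppose the step adds a positive bridge in row $i$.
\begin{enumerate}
\item $\psi: e\Lambda'f' \to \Lambda f$ is a quasi-isomorphism of right $\tP$-modules.
\item There is a quasi-isomorphism of $(\tP,\Lambda)$-bimodules
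\[ \theta: f'\Lambda'e \to \tI_i \otimes_{\tP} f\Lambda \]
whose composite with the multiplication map $\mu: \tI_i \otimes_{\tP} f\Lambda \to f\Lambda$ is $\psi$.
\item If $\phi: \tP \to f\Lambda f$ is a quasi-isomorphism, then so is $\phi': \tP \to f'\Lambda'f'$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) This follows from Lemma \ref{one bridge}.1 and \ref{one bridge}.2, together with $\psi\phi' = \phi$.

(2) For $z$ starting at the rightmost chamber of a row $j \neq i$, set $\theta(z) := e_j \otimes \psi(z)$. On the summands of (\ref{free}), set
\[ \theta(a_+z) := x_{i+1} \otimes \psi(z), \quad \theta(a_-z) := y_i \otimes \psi(z), \quad \theta(h^*z) := r_i \otimes \psi(z). \]
Then $\theta$ is right $\Lambda$-linear and $\mu\theta = \psi$. It is a chain map because
\[ \theta(dh^*) = x_{i+1} \otimes \phi(y_{i+1}) - y_i \otimes \phi(x_i) = \rho_i \otimes f = d\theta(h^*). \]
It matches the free generators of the two sides, and $\psi: e\Lambda'e \to \Lambda$ is a quasi-isomorphism. Filtering so that the summands of $h^*$ and $r_i$ come last, we conclude that $\theta$ is a quasi-isomorphism.

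It remains to check left linearity. Let $g$ be one of the generators $x_w, y_w, r_j$ of $\tP$, and let $z \in f'\Lambda'e$. We claim that
\[ \theta(\phi'(g)z) = g \otimes \psi(z). \]
If $g$ starts at a vertex $j \neq i$, then the left side is $e_j \otimes \phi(g)\psi(z) = g \otimes \psi(z)$. Otherwise $\phi'(g)$ is $a_+$, $a_-$ or $h^*h$, by (\ref{phi}), and the claim holds by the definition of $\theta$. On the other hand, since $g \in \tI_i$,
\[ g \cdot \theta(z) = g \otimes \mu\theta(z) = g \otimes \psi(z). \]

(3) It suffices to show that $\psi: f'\Lambda'f' \to f\Lambda f$ is a quasi-isomorphism. The functor $\tI_i \otimes_{\tP} -$ preserves quasi-isomorphisms. So by (2) and the hypothesis, $\psi: f'\Lambda'f \to f\Lambda f$ is identified on cohomology with the inclusion $I_i \subset \Pi$. For $j \neq i$ we have $I_ie_j = \Pi e_j$, which settles the paths that end in row $j$. For row $i$, compare the decompositions
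\[ f'\Lambda'e_{v'} = ke_{v'} \oplus f'\Lambda'e_vh \qquad \text{and} \qquad \Pi e_i = ke_i \oplus I_ie_i. \qedhere \]
\end{proof}

Composing the maps $\psi$ of all the steps gives a dg functor $\Gamma_N \to \tP$, and hence a contraction $\psi: A \to \Pi$. It sends each arrow dual to a bridge to a vertex, and each arrow crossing wire $w$ to $x_w$ or $y_w$. For a word $\gamma = s_{i_1} \cdots s_{i_p}$, set
\[ T(\gamma) := I_{i_p} \Lt_\Pi \cdots \Lt_\Pi I_{i_1}, \]
with $T(\gamma) := \Pi$ if $\gamma$ is empty. Let $\mu: T(\gamma) \to \Pi$ be the multiplication map.

\begin{Theorem} \label{formula}
Let $m \leq m'$, and let $\gamma$ be the subword of $\beta^+$ added between stages $m$ and $m'$. Then
\[ f_{m'}\Gamma f_m \simeq T(\gamma) \]
in the derived category of left $\Pi$-modules, and $\psi$ corresponds to $\mu$. The symmetric statement holds for $f_m\Gamma f_{m'}$ and $\beta^-$. Furthermore, each inclusion $\Gamma_m \subseteq \Gamma_N$ is a quasi-isomorphism onto the corner at the vertices of $Q_m$.
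\end{Theorem}

\begin{proof}
The last assertion follows by induction from Lemma \ref{one bridge}.1, symmetry, and the bigon case. We may therefore compute in $\Gamma_{m'}$.

By induction and Proposition \ref{step}.3, each $\phi_m$ is a quasi-isomorphism. Thus so is its left inverse $\psi: f_m\Gamma_mf_m \to \tP$, which is the case $m' = m$.

Now increase $m'$ by one. For a bivalent node, $\psi$ is a quasi-isomorphism of left $\tP$-modules. The same holds for a negative bridge, by the symmetric form of Proposition \ref{step}.1. For a positive bridge in row $i$, Proposition \ref{step}.2 shows that the module is tensored with $\tI_i$, compatibly with $\psi$ and $\mu$. Since $\tI_i$ is semifree on the right and $\tI_i \simeq I_i$, this is the functor $I_i \Lt_\Pi -$.
\end{proof}

Every chamber is rightmost at some stage. Hence Theorem \ref{formula} describes $e_u\Gamma e_{u'}$ for all pairs of vertices $u, u'$.

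\section{Garside length and the cohomology of $T(\gamma)$}

Let $\gamma$ be a positive word. We show here that $\ell(\gamma)$ determines the lowest cohomology of $T(\gamma)$, and we study the kernel
\[ K(\gamma) := \ker\big( \mu: H^0T(\gamma) \to \Pi \big). \]

\begin{Lemma} \label{finite}
The modules $K(\gamma)$ and $H^pT(\gamma)$, for $p < 0$, are finite dimensional, as is the cokernel of $H^0T(\gamma) \to \Pi$. Their composition factors are simples $S_i$ for which $s_i$ occurs in $\gamma$.
\end{Lemma}

\begin{proof}
These modules are the cohomology of the cone of $\mu$. There is a triangle
\[ T(\gamma s_i) \to T(\gamma) \to (\Pi/I_i) \Lt_\Pi T(\gamma) \to. \]
By induction and Lemma \ref{Pi}, $T(\gamma)$ is perfect, so the third term is a finite direct sum of shifts of $S_i$. The lemma follows from the octahedral axiom.
\end{proof}

Set $S := S_1 \oplus \cdots \oplus S_{n-1}$, and let $\mathcal{D}$ be the thick subcategory generated by $S$ in the derived category of right $\Pi$-modules. The self-duality of (\ref{res}) gives functorial isomorphisms
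\begin{equation} \label{serre}
\RHom(S_i,Y) \cong (Y \Lt_\Pi S_i)[-2] \cong \RHom(Y,S_i)^*[-2] \qquad (Y \in \mathcal{D}).
\end{equation}
By (\ref{res}) and (\ref{serre}), the $S_i$ form an $A_{n-1}$-configuration of $2$-spherical objects. Their spherical twists $\Phi_i$ satisfy the braid relations \cite{ST}, so each positive braid $\alpha$ defines an autoequivalence $\Phi_\alpha$. We use the following theorem.

\begin{Theorem} \label{BT} {\rm \cite[Proposition 3.1]{BT}}
If $\alpha \neq 1$ is a positive braid, then the largest $p$ for which $\Hom(S,\Phi_\alpha S[p]) \neq 0$ is $\ell(\alpha)+2$.
\end{Theorem}

\begin{Proposition} \label{trichotomy}
\
\begin{enumerate}
\item If $\ell(\gamma) \leq 1$, then $T(\gamma)$ has cohomology only in degree $0$, and $K(\gamma) = 0$.
\item If $\ell(\gamma) = 2$, then $T(\gamma)$ has cohomology only in degree $0$, and $K(\gamma) \neq 0$.
\item If $\ell(\gamma) \geq 3$, then the lowest nonzero cohomology of $T(\gamma)$ is in degree $2 - \ell(\gamma)$.
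\end{enumerate}
\end{Proposition}

\begin{proof}
We may assume that $\gamma$ is nonempty. Set $Y := S \Lt_\Pi T(\gamma)$.

(i) We claim that the lowest cohomology of $Y$ is in degree $-\ell(\gamma)$.

For $X \in \mathcal{D}$, the map $X \to X \Lt_\Pi (\Pi/I_i) \cong \RHom(X,S_i)^* \otimes_k S_i$ is the coevaluation. Its fibre $X \Lt_\Pi I_i$ is therefore $\Phi_i^{-1}X$ (compare \cite{IR}). Thus $Y \cong \Phi_\alpha^{-1}S$, where $\alpha$ is the reverse of $\gamma$. By (\ref{serre}),
\[ \Hom(S,\Phi_\alpha S[p]) \cong \Hom(Y,S[p]) \cong \Hom(S,Y[2-p])^*. \]
The lowest cohomology module of $Y$ contains some $S_i$ in its socle. So the least $q$ with $\Hom(S,Y[q]) \neq 0$ is the lowest degree in which $Y$ has cohomology. By Theorem \ref{BT}, this degree is $2 - (\ell(\gamma)+2) = -\ell(\gamma)$.

(ii) Let $M := H^{-m}T(\gamma)$ be the lowest nonzero cohomology of $T(\gamma)$, so that $m \geq 0$. By (\ref{res}), $H^p(Y) = 0$ for $p < -m-2$, and
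\[ H^{-m-2}(Y) = \operatorname{Tor}_2^\Pi(S,M) \cong \Hom_\Pi(S,M), \]
where in the last term $S$ is viewed as a left module.

If $m \geq 1$, or if $m = 0$ and $K(\gamma) \neq 0$, then this space is nonzero by Lemma \ref{finite}. Claim (i) then gives $\ell(\gamma) = m+2$. If $m = 0$ and $K(\gamma) = 0$, then $M$ embeds in $\Pi$ and the space vanishes. Claim (i) then gives $\ell(\gamma) \leq 1$. These cases are exhaustive, and the proposition follows.
\end{proof}

\section{The classification of Calabi-Yau fences}

Let $A$ and $\Gamma$ be the algebras of a plabic fence, and set $\ell := \max\{\ell(\beta^+),\ell(\beta^-)\}$. We now combine the two preceding sections to prove the main theorem.

\begin{Theorem} \label{amplitude}
The lowest degree in which $\Gamma$ has cohomology is $\min\{0,2-\ell\}$.
\end{Theorem}

\begin{proof}
By Theorem \ref{formula}, each $e_u\Gamma e_{u'}$ is quasi-isomorphic to a summand of $T(\gamma)$ for a consecutive subword $\gamma$ of $\beta^+$ or $\beta^-$. Such a subword has $\ell(\gamma) \leq \ell$. The full words occur in $f_N\Gamma f_0$ and $f_0\Gamma f_N$. Now apply Proposition \ref{trichotomy}.
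\end{proof}

\begin{Theorem} \label{CY}
$A$ is bimodule internally $3$-Calabi-Yau if and only if $\ell \leq 2$.
\end{Theorem}

\begin{proof}
If $\ell \leq 2$, apply Theorem \ref{amplitude} and Lemma \ref{criteria}.1.

Suppose $\ell \geq 3$, and let $m$ be the first stage at which $\Gamma_m$ has cohomology in a negative degree. The step to stage $m$ adds a bridge, which by symmetry we may take to be positive. Let it lie in row $i$, with dual arrow $h: v \to v'$. By Lemma \ref{one bridge} and Theorem \ref{formula}, there is a vertex $u$ of $Q_{m-1}$ such that
\begin{equation} \label{first}
H^{-1}(e_{v'}\Gamma e_u) \cong \{ z \in e_vAe_u \mid b_+z = b_-z = 0 \} \neq 0,
\end{equation}
while $e_{u'}\Gamma e_u$ has cohomology only in degree $0$ for every vertex $u'$ of $Q_{m-1}$.

(i) We claim that $v$ is unfrozen.

Otherwise $v$ is leftmost, so there is no earlier bridge in row $i$. By Theorem \ref{formula}, $f_{m-1}Ae_u$ is then a summand of $H^0T(\gamma)$ for a word $\gamma$ that does not contain $s_i$. By (\ref{first}), this left $\Pi$-module contains $S_i$. But $S_i$ embeds neither in $\Pi$ nor, by Lemma \ref{finite}, in $K(\gamma)$. This is a contradiction.

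(ii) We claim that some nonzero $z \in e_vAe_u$ is annihilated by every arrow ending at $v$.

Let $J \subseteq e_v\Gamma e_u$ be the span of the nontrivial paths. It is a direct summand of $e_v\Gamma e_u$, so $H^{-1}(J) = 0$. Let $a$ range over the arrows starting at $v$, and $b$ over the arrows ending at $v$. Sorting paths by their first generator gives subcomplexes
\[ F_0 := \bigoplus_a a\Gamma e_u \ \subseteq \ F_1 := F_0 \oplus \bigoplus_b b^*\Gamma e_u \ \subseteq \ J = F_1 \oplus t_v\Gamma e_u. \]
Every arrow at $v$ other than $h$ has both endpoints in $Q_{m-1}$. Hence $H^{-2}(F_1/F_0) = 0$, while $H^{-1}(F_0) \neq 0$ by (\ref{first}). Therefore the map
\[ H^{-1}(F_1) \to H^{-1}(F_1/F_0) = \bigoplus_b b^*Ae_u \]
has a nonzero kernel. Since $H^{-1}(J) = 0$, the connecting map
\[ e_vAe_u = H^{-2}(J/F_1) \to H^{-1}(F_1) \]
is surjective. By the formula for $dt_v$, the composite of these two maps is $z \mapsto (-bz)_b$. So the composite is not injective, which proves the claim.

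The element $z$ spans a left submodule of $A$ isomorphic to $S_v$, and $v$ is unfrozen. By Lemma \ref{criteria}.2, $A$ is not bimodule internally $3$-Calabi-Yau.
\end{proof}

Let $\mathfrak{n} \subset A$ be the sum of the kernels of $\psi$ on the spaces $e_uAe_{u'}$.

\begin{Theorem} \label{cancel}
The ideal $\mathfrak{n}$ is finite dimensional and is the prime radical of $A$. Moreover, the following are equivalent:
\begin{enumerate}
\item $A$ is cancellative.
\item $\mathfrak{n} = 0$.
\item $\ell \leq 1$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Theorem \ref{formula}, $f_{m'}\mathfrak{n}f_m \cong K(\gamma)$ for $m \leq m'$, and symmetrically. So $\mathfrak{n}$ is finite dimensional by Lemma \ref{finite}. Taking $m = m'$ shows that $e_u\mathfrak{n}e_u = 0$ for all $u$, whence $\mathfrak{n}^{|Q_0|} = 0$. The quiver $Q$ is strongly connected, and composable nonzero elements of the spaces $e_i\Pi e_j$ have a nonzero product. Thus $A/\mathfrak{n}$ is prime, and $\mathfrak{n}$ is the prime radical.

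(2) $\Leftrightarrow$ (3): If $\ell \leq 1$, then every $K(\gamma)$ vanishes by Proposition \ref{trichotomy}. If $\ell \geq 2$, then some prefix $\gamma$ of $\beta^+$ or $\beta^-$ has $\ell(\gamma) = 2$, and $K(\gamma) \neq 0$.

(2) $\Rightarrow$ (1): This holds because $\Pi$ is cancellative.

(1) $\Rightarrow$ (2): Suppose $\mathfrak{n} \neq 0$. By symmetry we may assume that $f_{m'}\mathfrak{n}f_m \neq 0$ for some $m \leq m'$. Since $\psi$ sends paths to paths, this space contains a difference $p - q$ of distinct parallel paths. By Lemma \ref{finite}, it is annihilated by $\phi_{m'}(g)$ for every sufficiently long path $g$ in $\Pi$. Hence $rp = rq \neq 0$ for some path $r$.
\end{proof}

\begin{Corollary} \label{frobenius}
Suppose $\ell \leq 2$, and set $B := \varepsilon A \varepsilon$. Then $B$ is Iwanaga-Gorenstein of dimension at most $3$. The Frobenius category of Gorenstein projective $B$-modules is stably $2$-Calabi-Yau, and $\varepsilon A$ is a cluster-tilting object in it with $\operatorname{End}_B(\varepsilon A)^{\mathrm{op}} \cong A$. If $\ell = 2$, then $B$ is not semiprime.
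\end{Corollary}

\begin{proof}
Each $e_uAe_u$ is isomorphic to $k[\sigma]$, by Theorem \ref{formula}. Each $e_uAe_{u'}$ is an extension of a submodule of $k[\sigma]$ by a finite dimensional module. So $A$ is finitely generated on both sides over the subring $\bigoplus_u e_uAe_u$, and is noetherian. In $\Pi$, the cycle $\sigma^ne_i$ equals a cycle through the vertex $0$. Hence $A/\langle \varepsilon \rangle$ is finite dimensional. The assertions about $B$ and its modules now follow from Theorem \ref{CY} and \cite[Theorems 1 and 2]{P1}.

If $\ell = 2$, then $f_N\mathfrak{n}f_0$ or $f_0\mathfrak{n}f_N$ is nonzero, by Proposition \ref{trichotomy}. So $\varepsilon\mathfrak{n}\varepsilon$ is a nonzero nilpotent ideal of $B$.
\end{proof}

\begin{Example}
Take $n = 2$, $\beta^+ = s_1^\ell$ with $\ell \geq 1$, and $\beta^- = 1$. After redundant arrows are removed, $Q$ consists of a path $h_1 \cdots h_\ell$ and two return paths $p, q$ of length two, one through each of the outer rows.

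For $\ell = 2$, the relations are
\[ h_2(p-q) = 0 = (p-q)h_1. \]
This algebra has five vertices. It is bimodule internally $3$-Calabi-Yau, although $p \neq q$. The element $p-q$ spans a simple left submodule of $A$, but at a frozen vertex. For $\ell = 3$, the element $h_3(p-q)$ spans a simple left submodule at an unfrozen vertex, and the Calabi-Yau property is lost.
\end{Example}

\begin{Example}
The full twist $\Delta^2 = (s_1 \cdots s_{n-1})^n$ has Garside length $2$. The fence with $\beta^+ = \beta^- = \Delta^2$ is therefore Calabi-Yau, although it has twice as many bridges as the largest cancellative fence on $n$ wires.

The order of the bridges matters. With $\beta^- = 1$, the fence of $s_1s_2s_2s_1$ is Calabi-Yau. The fence of $s_1s_1s_2s_2$ is not, since the normal form $(s_1)(s_1s_2)(s_2)$ has three factors.
\end{Example}

\begin{Question}
Is there an invariant of the strand diagram of an arbitrary plabic graph that extends $\ell$ and determines the lowest cohomology of its relative Ginzburg algebra?
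\end{Question}

\end{document}
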